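\documentclass[11pt]{amsart}
\usepackage{amsmath, fullpage, amssymb, amsthm, amsfonts}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Spectral Edges of Random Regular Hypergraphs of All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the largest and smallest nontrivial adjacency eigenvalues of a uniformly random $d$-regular $k$-uniform hypergraph on $n$ vertices, for all $3\le k\le n/2$ and $k\le d\le\frac12\binom{n-1}{k-1}$. The error is at most $n^{-c}$ times the width of the spectrum, where $c>0$ is an absolute constant. Dumitriu and Zhu (2019) treated fixed $d$ and $k$, with error $o(1)$. As a consequence, for $k=o(n)$, a random regular hypergraph is almost Ramanujan if and only if $dk=o(n^2)$. The proof also covers random bipartite biregular graphs, and it confirms a conjecture of Zhu on the second singular value of random regular digraphs.
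\end{abstract}

\maketitle

\section{Introduction}

Hypergraphs describe relations among more than two objects, and one would like to measure their expansion by eigenvalues, as one does for graphs. Feng and Li \cite{FL} proposed the matrix $A$ whose off-diagonal entries count the hyperedges through each pair of vertices. For a $d$-regular $k$-uniform hypergraph, the top eigenvalue of $A$ is $d(k-1)$. The remaining eigenvalues control edge expansion, vertex expansion and the mixing of the random walk \cite{DZ}.

For random regular graphs, the corresponding eigenvalues are known in great detail. When $d$ is fixed, Friedman \cite{Fri} showed that they are at most $2\sqrt{d-1}+o(1)$ in modulus, and Bordenave \cite{Bor} gave a second proof. Huang and Yau \cite{HY} made the error polynomially small, and Huang, McKenzie and Yau \cite{HMY} found the limiting fluctuations. When $d$ grows, Vu conjectured the value $(2+o(1))\sqrt{d(1-d/n)}$. This was established, in different ranges of $d$, by Bauerschmidt, Huang, Knowles and Yau \cite{BHKY}, Sarid \cite{Sar} and He \cite{He}.

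Less is known for hypergraphs. Following Li and Sol\'e \cite{LS}, a regular hypergraph is called \emph{Ramanujan} if its nontrivial eigenvalues obey
\begin{equation}\label{eq:ram}
|\lambda-k+2|\le 2\sqrt{(d-1)(k-1)}.
\end{equation}
The main theorem of Dumitriu and Zhu \cite{DZ} says that for fixed $d\ge k\ge3$, a random regular hypergraph satisfies \eqref{eq:ram} up to $o(1)$. It rests on the spectral gap theorem of Brito, Dumitriu and Harris \cite{BDH} for bipartite biregular graphs. For growing degrees, the bulk of the spectrum was studied in \cite{DJ,Yang,DZ}. The best bounds we know for the extreme eigenvalues give only their order. Zhu \cite{Zhu} proved that the second eigenvalue of a random $(d,k)$-biregular bipartite graph is $O(\sqrt d)$ for $k\le \frac12n^{2/3}$, and that the nontrivial eigenvalues of the associated matrix $A$ are $O(\sqrt d)$ for fixed $k$ and $d=O(n^2)$. Tikhomirov and Youssef \cite{TY} proved the former bound for dense graphs with $d=k$, and Zhu conjectured the sharp constant for $d=k$. Polynomial rates are available for some models of fixed degree built from random permutations \cite{CGTV,CGV,Bow}; see also \cite{HX} for a local law for random lifts. These distributions differ from the uniform one.

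In this paper we find both edges of the spectrum, from bounded degree up to density $1/2$. The precise statements are in Section \ref{sec:main}. We prove the following.
\begin{itemize}
\item For all $3\le k\le n/2$ and $k\le d\le \frac12\binom{n-1}{k-1}$, the extreme nontrivial eigenvalues are $\theta\pm(2+O(n^{-c}))\sigma$, with explicit $\theta$ and $\sigma$ and an absolute constant $c>0$.
\item For fixed $d$ and $k$, the error $o(1)$ in \cite{DZ} can be replaced by $n^{-1/6}\log^2n$.
\item For $k=o(n)$, the bound \eqref{eq:ram} holds up to a factor $1+o(1)$ exactly when $dk=o(n^2)$. In this range we also obtain the spectral gap of the non-backtracking operator.
\item The first two statements hold for uniformly random bipartite biregular graphs as well. This proves the conjecture from \cite{Zhu}.
\end{itemize}
Our exponents are not expected to be optimal, and we do not determine the fluctuations of the extreme eigenvalues.

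We use two methods. When $d$ is at most a small power of $n$, we apply the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} to the configuration model, with the interpolation inequality of \cite{CGV}. That model is simple with probability only about $e^{-(d-1)(k-1)/2}$, so we cannot condition afterwards. Instead we build a truncated inclusion--exclusion formula for simplicity into the polynomial.

For larger $d$, we redistribute the hyperedges through two vertices $u$ and $v$. For $0/1$ matrices this is the shuffling coupling used by Cook \cite{Cook}, also known as a Curveball trade \cite{Str}. The key point is that, in a basis containing $1_u-1_v$, it changes only one row and one column of $A$. So the Schur complement technique for Wigner matrices \cite{EY} applies directly, at every density. Along the way we use the matrix exchangeable pairs of Mackey et al.\ \cite{MJCFT}, the constraint on the row sums of the resolvent as in \cite{BKY}, and a comparison with an unconstrained model as in \cite{TVW}.

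Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} states the main theorem and reduces it to two ranges of $d$. Small degrees are treated in Section \ref{sec:small}. For large degrees, Section \ref{sec:resample} develops the resampling, Section \ref{sec:esd} finds the spectral distribution, and Section \ref{sec:large} excludes outliers.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[regular hypergraph]
A \emph{$(d,k)$-regular hypergraph} $H$ on $[n]$ is a family of $k$-element sets, called hyperedges, that covers each vertex $d$ times. It is \emph{simple} if the hyperedges are distinct. There are $m=nd/k$ hyperedges, and we always assume that this is an integer. The \emph{incidence matrix} $X$ is the $n\times m$ matrix whose columns are the indicator vectors $1_e$ of the hyperedges. It is also the biadjacency matrix of a bipartite biregular graph.
\end{definition}

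\begin{definition}[adjacency matrix]
The \emph{adjacency matrix} is $A=XX^\top-dI$, with eigenvalues $d(k-1)=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$. Thus $\lambda_2,\dots,\lambda_n$ are the eigenvalues on $\one^\perp$, where $\one$ is the all-ones vector. We put
\[
q=(d-1)(k-1),\qquad x_i=\frac{\lambda_i-k+2}{2\sqrt q}.
\]
\end{definition}

\begin{definition}[random models]
We treat two models together.
\begin{itemize}
\item[(H)] Here $3\le k\le n/2$ and $k\le d\le\frac12\binom{n-1}{k-1}$, and $H$ is uniform among simple $(d,k)$-regular hypergraphs on $[n]$. We put $p=d/\binom{n-1}{k-1}$.
\item[(G)] Here $2\le k\le n/2$ and $d\ge\max\{k,3\}$, and $X$ is uniform among $n\times m$ matrices with entries in $\{0,1\}$, row sums $d$ and column sums $k$. Hyperedges may repeat. We put $p=0$.
\end{itemize}
\end{definition}

The definitions of $A$ and $x_i$ make sense for a biregular bipartite multigraph $G$, with $X$ recording the edge multiplicities. Let $G$ have $M=nd$ edges, adjacency matrix $A_G$, degree matrix $D_G$ and non-backtracking matrix $B_G$. The Ihara--Bass formula \cite{Bass} states that
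\[
\det(I-\zeta B_G)=(1-\zeta^2)^{M-n-m}\det\big(I-\zeta A_G+\zeta^2(D_G-I)\big).
\]
Evaluating the block determinant gives
\begin{equation}\label{eq:IB}
\det(I-\zeta B_G)=(1-\zeta^2)^{M-n-m}\big(1+(k-1)\zeta^2\big)^{m-n}\prod_{i=1}^n\big(1-2\sqrt q\,x_i\zeta^2+q\zeta^4\big).
\end{equation}

Throughout, $n$ is sufficiently large, and $C,c$ denote positive absolute constants that may change from line to line.

\section{Spectral gap of random regular hypergraphs}\label{sec:main}

The center and the scale of the nontrivial spectrum are
\[
\theta=(k-2)\Big(1-\frac kn\Big)-\frac{d(k-1)}{n-1},\qquad
\sigma=\Big(1-\frac kn\Big)\sqrt{(1-p)(d-1)(k-1)}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $n_0$ such that the following holds in both models, for all $n\ge n_0$ and all admissible $d$ and $k$. With probability at least $1-n^{-c}$,
\[
|\lambda_2-(\theta+2\sigma)|+|\lambda_n-(\theta-2\sigma)|\le n^{-c}\sigma .
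\]
One can take $c=1/5000$.
\end{theorem}

\begin{remark}
For fixed $d$ and $k$ we have $\theta\to k-2$ and $\sigma\to\sqrt q$, so Theorem \ref{thm:main} contains \cite[Theorem 4.3]{DZ}. The assumption $d\ge k$ is made there as well. The bounds $p\le 1/2$ and $k\le n/2$ correspond to two symmetries: complementing the set of hyperedges, and complementing each hyperedge.
\end{remark}

Theorem \ref{thm:main} combines two results, each of which is more precise in its own range.

\begin{theorem}[small degrees]\label{thm:small}
In both models, for every $0<\epsilon<1$,
\[
\Prob\big(|x_2-1|>\epsilon\ \text{ or }\ |x_n+1|>\epsilon\big)\le \frac{Cd^{21}\log^6n}{\epsilon^6n}.
\]
In particular, for fixed $d$ and $k$, the eigenvalues $\lambda_2$ and $\lambda_n$ are asymptotically almost surely within $n^{-1/6}\log^2n$ of $k-2+2\sqrt q$ and $k-2-2\sqrt q$, respectively.
\end{theorem}

\begin{theorem}[large degrees]\label{thm:large}
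Fix $c_0,\kappa,D>0$. In both models, if $d\ge n^{c_0}$ and $n\ge n_0(c_0,\kappa,D)$, then with probability at least $1-n^{-D}$,
\[
|\lambda_2-(\theta+2\sigma)|+|\lambda_n-(\theta-2\sigma)|\le n^{\kappa}\min\{d,n\}^{-1/144}\sigma .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d\ge n^{1/30}$, apply Theorem \ref{thm:large} and note that $30\cdot144<5000$. For $d<n^{1/30}$, apply Theorem \ref{thm:small} with $\epsilon=n^{-1/30}$. The failure probability is $O(n^{-1/10}\log^6n)$, and in this range $\theta=k-2+O(d^2/n)$ and $\sigma=(1+O(d/n))\sqrt q$.
\end{proof}

We can now say how far the almost Ramanujan property extends.

\begin{corollary}\label{cor:ram}
In model \textup{(H)}, suppose that $k=o(n)$. Then
\[
\max_{i\ge2}|\lambda_i-k+2|\le(2+o(1))\sqrt{(d-1)(k-1)}
\]
holds asymptotically almost surely if and only if $dk=o(n^2)$.
\end{corollary}

\begin{proof}
We have $d(k-1)=p(k-1)\binom{n-1}{k-1}\ge p(n-1)(n-2)$. If $dk=o(n^2)$, then $p\to0$ and $\sigma\sim\sqrt q$, while $\theta-k+2=O(dk/n)=o(\sqrt q)$. The bound follows from Theorem \ref{thm:main}.

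Otherwise, pass to a subsequence on which $\sqrt q/n$ is bounded away from zero. Then $d\to\infty$ and $\sqrt p\le(1+o(1))\sqrt q/n$. Also $\theta\le k-2-q/n$, and $2\sqrt{1-p}\ge2-0.9\sqrt p$ for $p\le1/2$. By Theorem \ref{thm:main}, asymptotically almost surely
\[
\frac{k-2-\lambda_n}{\sqrt q}\ge\frac{\sqrt q}{n}+2\sqrt{1-p}-o(1)\ge2+\frac{\sqrt q}{20n}-o(1).\qedhere
\]
\end{proof}

\begin{remark}
The eigenvalues of the non-backtracking operator of $H$ are the squares of those of $B_G$ \cite[Lemma 5.1]{DZ}. By \eqref{eq:IB}, they belong to $\{1,\,1-k,\,\sqrt q\,(x_i\pm\sqrt{x_i^2-1})\}$, and $i=1$ gives $q$ and $1$. So if $dk=o(n^2)$, then asymptotically almost surely every eigenvalue other than $q$ has modulus at most $(1+o(1))\sqrt q$.
\end{remark}

\begin{corollary}
In model \textup{(G)}, with probability at least $1-n^{-c}$, the second singular value of $X$ equals
\[
(1+O(n^{-c}))\sqrt{1-k/n}\,\big(\sqrt{d-1}+\sqrt{k-1}\big).
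\]
In particular, for all $3\le d\le n/2$, the second singular value of a uniformly random $d$-regular digraph (with loops allowed) is $(2+O(n^{-c}))\sqrt{(d-1)(1-d/n)}$ with this probability.
\end{corollary}

\begin{proof}
The square of this singular value is $\lambda_2+d$, and
\[
d+\theta+2\sigma=\Big(1-\frac kn\Big)\Big(\big(\sqrt{d-1}+\sqrt{k-1}\big)^2+\frac{d}{n-1}\Big).\qedhere
\]
\end{proof}

This implies the bound $(2+o(1))\sqrt{d-1}$ conjectured in \cite[Section 1.1]{Zhu} for $1\ll d\le n/2$.

\section{Hypergraphs of small degree}\label{sec:small}

In this section we prove Theorem \ref{thm:small}. Put $t_1=q^{-1/2}$ and $t_2=-(k-1)q^{-1/2}$. In the variable $x$, the limiting spectral distribution of Feng and Li \cite{FL} is the measure $\tau$ on $[-1,1]$ with density
\begin{equation}\label{eq:tau}
\frac{2d}{\pi(d-1)}\cdot\frac{\sqrt{1-x^2}}{(1-2t_1x+t_1^2)(1-2t_2x+t_2^2)}\ \ge\ \frac{\sqrt{1-x^2}}{8\pi}.
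\end{equation}
Let $\Pi_t(x)=(1-t^2)/(1-2tx+t^2)$ be the Poisson kernel. By partial fractions, the density of $\tau$ with respect to the arcsine law is $\frac d2-\frac{q-1}{2k}\Pi_{t_1}-\frac{d-k}{2k}\Pi_{t_2}$. Hence $\tau$ has mass one, and the Chebyshev polynomials of the first kind satisfy
\begin{equation}\label{eq:taumom}
\int T_j\,d\tau=-\frac{q-1}{2k}\,t_1^j-\frac{d-k}{2k}\,t_2^j\qquad(j\ge1).
\end{equation}
For a polynomial $h=\sum_{j=0}^\ell h_jT_j$, define
\[
R=\sum_{i=2}^nh(x_i)-n\int h\,d\tau .
\]
Let $N_j=\frac12\tr B_G^{2j}$. This is the number of closed, cyclically non-backtracking walks of length $2j$ that start at a vertex in $[n]$. Taking logarithms in \eqref{eq:IB} gives
\[
N_j=M-n-m+(m-n)(1-k)^j+2q^{j/2}\sum_{i=1}^nT_j(x_i).
\]
Since $2q^{j/2}T_j(x_1)=q^j+1$, it follows from \eqref{eq:taumom} that for every biregular bipartite multigraph,
\begin{equation}\label{eq:R}
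R=-h_0+\frac12\sum_{j=1}^\ell h_j\,q^{-j/2}\,(N_j-q^j-1).
\end{equation}
Moreover, $XX^\top$ has its spectrum in $[0,dk]$, so $|x_i|\le(q+1)/(2\sqrt q)\le d$ for all $i$.

For a common multiple $M$ of $d$ and $k$, the \emph{configuration model} has $M/d$ vertices with $d$ half-edges each and $M/k$ vertices with $k$ half-edges each. The two sets of half-edges are joined by a uniform bijection. We write $\Prob_M$ and $\E_M$ for this model, and $Z$ for the number of entries of $X$ that are at least $2$. Conditioning on $Z=0$ gives the uniform distribution on simple bipartite biregular graphs. We need two known results.

\begin{lemma}[McKay \cite{McK}]\label{lem:mckay}
If $M\to\infty$, $k\le d$ and $d^4=o(M)$, then $\Prob_M(Z=0)=(1+o(1))e^{-q/2}$.
\end{lemma}

\begin{lemma}[Proposition 3.1 in \cite{CGV}]\label{lem:interp}
There are absolute constants $C$ and $0<c_1\le1/2$ such that every real polynomial $U$ of degree at most $D$ satisfies
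\[
\max_{[0,t]}|U|\le C\sup\{|U(1/i)|:\ i\in\mathbb N,\ 1/i\le2t\}\qquad\text{for }0<t\le c_1/D.
\]
\end{lemma}

The next lemma is the main estimate of this section.

\begin{lemma}\label{lem:poly}
Let $d^3\log n\le\ell\le n^{1/6}$, and let $h$ be a real polynomial of degree at most $\ell$ with $|h|\le1$ on $[-d,d]$. In model \textup{(G)},
\[
|\E R|\le Cd\ell\max_{[-1,1]}|h|+\frac{Cd^3\ell^6}{n},\qquad \E R^2\le Cd^4\ell^6 .
\]
\end{lemma}

\begin{proof}
Keep $n,d,k,h$ fixed, and put
\[
J=\lceil15q+3\log n\rceil,\qquad D=4\ell+kJ\le C\ell,\qquad \chi=e^{q/2}\sum_{i=0}^J(-1)^i\binom Zi .
\]
We consider the configuration models with $M\ge dkD$, one of which has $M=nd$. In each of them, $R$ is defined with $M/d$ in place of $n$. So \eqref{eq:R} holds, and $|R|\le2M/d$.

\emph{Step 1: truncation.} Write $[x]_j$ for the falling factorial. For $j=J+1$ we have $M\ge4j$. Choosing two parallel edges at each of $j$ entries of $X$, we get
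\[
\E_M\binom Zj\le\frac{(q/2)^j}{j!}\frac{M^{2j}}{[M]_{2j}}\le\Big(\frac{2eq}{j}\Big)^j\le e^{-j}\le e^{-q/2}n^{-3}.
\]
The Bonferroni inequalities therefore give
\begin{equation}\label{eq:bonf}
\E_M\big|\chi-e^{q/2}1_{\{Z=0\}}\big|\le n^{-3}.
\end{equation}
Since $M\ge d^4\log n$, Lemma \ref{lem:mckay} gives $\frac12\le e^{q/2}\Prob_M(Z=0)\le2$. In particular $\E_M|\chi|\le3$.

\emph{Step 2: rationality.} For integers $0\le x\le k$ we have $1_{\{x\ge2\}}=\sum_{s=2}^k(-1)^s(s-1)\binom xs$. Call a set of $s\ge2$ parallel edges a bundle, and give it weight $(-1)^s(s-1)$. Then $\binom Zi$ is the weighted number of sets of $i$ bundles located at distinct entries of $X$.

Let $b\in\{1,2\}$. By \eqref{eq:R}, $R^b\chi$ is a weighted count of collections of at most two walks and at most $J$ bundles, with weights that do not depend on $M$. Group the collections by the multigraph $F$ formed by their edges. If $F$ has $f$ edges and $v=v_1+v_2$ vertices, with $v_1$ and $v_2$ on the two sides, then $f\le D$. Every vertex of $F$ has degree at least two, so $v\le f$. With $t=1/M$, the expected number of copies of $F$ is a constant independent of $M$ times
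\begin{equation}\label{eq:copies}
d^{v_1}k^{v_2}\,\frac{[M/d]_{v_1}[M/k]_{v_2}}{[M]_f}
=t^{f-v}\,\frac{\prod_{i<v_1}(1-idt)\prod_{i<v_2}(1-ikt)}{\prod_{i<f}(1-it)} .
\end{equation}
Hence there is a polynomial $\Phi_b$ of degree at most $D$ such that
\[
\E_M[R^b\chi]=\frac{\Phi_b(1/M)}{Q(1/M)},\qquad Q(t)=\prod_{0\le i<D}(1-it).
\]

\emph{Step 3: the value at zero.} As $M\to\infty$, only the terms with $v=f$ survive in \eqref{eq:copies}. These $F$ are disjoint unions of cycles, where a double edge counts as a $2$-cycle. The expected number of $2a$-cycles tends to $q^a/(2a)$, and these limits multiply for ordered tuples of disjoint cycles. In a surviving term of $N_j\binom Zi$, the bundles are $i$ disjoint double edges. The walk winds around one of them, or around a $2a$-cycle with $a\mid j$ that is disjoint from them. A $2a$-cycle carries $2a$ such walks. Therefore
\[
\lim_{M\to\infty}\E_M\binom Zi=\frac{(q/2)^i}{i!},\qquad
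\lim_{M\to\infty}\E_M\Big[N_j\binom Zi\Big]=\frac{(q/2)^i}{i!}\Big(2i+\sum_{a\mid j}q^a\Big).
\]
Put $\beta_I=e^{q/2}\sum_{i\le I}(-q/2)^i/i!$. By Taylor's theorem and the choice of $J$, we have $|\beta_{J-1}|,|\beta_J|\le2$. So
\[
\lim_{M\to\infty}\E_M[(N_j-q^j-1)\chi]=\beta_J\Big(\sum_{a\mid j,\ a<j}q^a-1\Big)-q\beta_{J-1}=O(q^{j/2}+q).
\]
Since $|h_j|\le2\max_{[-1,1]}|h|$, equation \eqref{eq:R} yields
\begin{equation}\label{eq:Phi0}
|\Phi_1(0)|\le Cd\ell\max_{[-1,1]}|h|.
\end{equation}

\emph{Step 4: interpolation.} Let $U_b(t)=t^b\Phi_b(t)$. We have $|R|\le M$, $\E_M|\chi|\le3$ and $0<Q(1/M)\le1$. Thus $|U_b(1/(dki))|\le3$ for every integer $i\ge D$. By Lemma \ref{lem:interp}, $|U_b|\le C$ on $[0,t_0]$, where $t_0=c_1/(dk(D+2))$. The Markov inequality for polynomials, applied twice, gives
\[
\max_{[0,t_0]}|U_b''|\le CD^4t_0^{-2}\le Cd^4\ell^6 .
\]
Now take $t=1/(nd)$. Since $\ell\le n^{1/6}$, we have $t\le t_0$ and $Q(t)\ge1/2$. Taylor's theorem at $0$ gives
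\[
|\Phi_1(t)-\Phi_1(0)|\le Cd^4\ell^6t,\qquad|\Phi_2(t)|\le Cd^4\ell^6 .
\]
Finally, \eqref{eq:bonf} and $|R|\le2n$ show that
\[
e^{q/2}\,\Prob_{nd}(Z=0)\,\E R^b=\frac{\Phi_b(t)}{Q(t)}+O(1/n).
\]
Together with \eqref{eq:Phi0}, this proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\ell=\lceil C_0d^3\epsilon^{-1}\log n\rceil$, where $C_0$ is a large absolute constant. It suffices to bound the probability by $Cd^3\ell^6/n$, so we may assume that $d^3\ell^6\le n$. By \cite[Lemma 4.8]{DZ}, for $3\le k\le d\le n/32$ the columns of $X$ in model (G) are distinct with probability $1-O(d^2/(nk^2))$. Thus model (H) is model (G) conditioned on an event of probability at least $1/2$, and it is enough to treat (G).

Let $K_0,K_1\subset[-d,d]$ be at distance at least $\epsilon/2$. There is a polynomial $h$ of degree at most $\ell$ with
\[
0\le h\le1\ \text{ on }[-d,d],\qquad h\le n^{-3}\ \text{ on }K_0,\qquad h\ge\tfrac12\ \text{ on }K_1 .
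\]
We recall the standard construction, used for instance in \cite{DGJSV}. Jackson's theorem gives a polynomial $g:[-d,d]\to[0,1]$ of degree $O(d/\epsilon)$ with $g\le1/4$ on $K_0$ and $g\ge3/4$ on $K_1$. Put $h(x)=\Prob(\mathrm{Bin}(s,g(x))\ge s/2)$ with $s=\lceil24\log n\rceil$, and apply Hoeffding's inequality.

First take $K_0=[-1,1]$ and $K_1=\{1+\epsilon\le|x|\le d\}$. By Lemma \ref{lem:poly},
\[
\Prob\Big(\max_{i\ge2}|x_i|\ge1+\epsilon\Big)\le2\,\E\sum_{i\ge2}h(x_i)\le2n^{-2}+2|\E R|\le\frac{Cd^3\ell^6}{n}.
\]
Next take $K_0=[-d,1-\epsilon]$ and $K_1=[1-\epsilon/2,1]$. By \eqref{eq:tau}, $\int h\,d\tau\ge c\epsilon^{3/2}$. Since $\epsilon\ge n^{-1/6}$, the event $x_2\le1-\epsilon$ forces $|R|\ge cn\epsilon^{3/2}$. By Lemma \ref{lem:poly}, its probability is at most $Cd^4\ell^6/(n^2\epsilon^3)\le Cd^3\ell^6/n$. The event $x_n\ge-1+\epsilon$ is handled by reflecting $K_0$ and $K_1$.
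\end{proof}

\section{Resampling at a pair of vertices}\label{sec:resample}

From now on $d\ge n^{c_0}$, with $c_0>0$ fixed. An event has \emph{overwhelming probability} if its probability is at least $1-n^{-D}$ for every fixed $D$ and all large $n$, uniformly in $d$ and $k$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if for every fixed $\kappa>0$ we have $|Y|\le n^\kappa Y'$ with overwhelming probability. Such bounds survive a union bound over polynomially many events.

Let $P$ be the orthogonal projection onto $\one^\perp$, and put
\[
W=\frac1\sigma\Big(A-\frac{d(k-1)}{n-1}(\one\one^\top-I)\Big),\qquad
\gamma=\frac{k-2}{\sqrt{(1-p)q}},\qquad L=\min\{d,n\},\qquad\delta=L^{-1/6}.
\]
The matrix $W$ has zero diagonal, and $W\one=0$. We regard it as an operator on $\one^\perp$, where its eigenvalues are $\gamma+(\lambda_i-\theta)/\sigma$ for $i\ge2$. Our aim is to show that the extreme ones are close to $\gamma\pm2$. Operators on subspaces of $\mathbb R^n$, including functions of $W$, are always extended by zero.

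We have $dk/32\le\sigma^2\le dk\le d^2$. We also have $0\le\gamma\le1$, because $(1-p)(d-1)\ge k-2$. This last inequality is clear if $p=0$ or $d\ge2k$. In the remaining case it follows from $pd\le4k^2/\binom{n-1}{k-1}\le1$.

\begin{definition}[resampling]
Fix vertices $u\ne v$. In model (H), let $\mathcal S$ be the family of $(k-1)$-sets $S\subset[n]\setminus\{u,v\}$ such that exactly one of $S\cup\{u\}$ and $S\cup\{v\}$ is a hyperedge. In model (G), let $\mathcal S$ contain one member $S=e\setminus\{u,v\}$ for each column $e$ with $|e\cap\{u,v\}|=1$. In both cases $S$ comes from a single hyperedge. Put $\omega_S=1$ if that hyperedge contains $u$, and $\omega_S=-1$ if it contains $v$. Let $N=|\mathcal S|\le2d$, and let $\mathcal F$ record $\mathcal S$ together with all the other hyperedges.
\end{definition}

Changing the signs preserves simplicity in model (H), and it preserves regularity exactly when $\sum_S\omega_S=0$. So, given $\mathcal F$, the vector $\omega$ is uniform among sign vectors with sum zero. Put
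\[
w=\frac{1_u-1_v}{\sqrt2},\qquad\mathcal U=\{\one,w\}^\perp,\qquad b_S=\frac{P1_S}{\sqrt2\,\sigma}\in\mathcal U,\qquad\Gamma=\sum_{S\in\mathcal S}b_Sb_S^\top .
\]
We have $A(1_u-1_v)=-A_{uv}(1_u-1_v)+\sum_S\omega_S1_S$. Therefore
\begin{equation}\label{eq:block}
Ww=aw+y,\qquad\text{where}\quad a=-W_{uv},\quad y=\sum_{S\in\mathcal S}\omega_Sb_S\in\mathcal U .
\end{equation}
Let $B$ be the compression of $W$ to $\mathcal U$. If $x_u=x_v$, then $x^\top(A+dI)x=\sum_e\langle x,1_e\rangle^2$ does not depend on $\omega$. Thus $a$, $B$ and $\Gamma$ are $\mathcal F$-measurable, and only $y$ is resampled.

All these objects depend on $(u,v)$. We write $\Av$ for the average over ordered pairs $u\ne v$, with the hypergraph held fixed. For example, $\Av ww^\top=P/(n-1)$.

In model (H), let $n'=n-k+1$, let $D_S$ be the number of hyperedges containing $S$, and put
\[
\Delta=\frac1{n^2d}\sum_{|S|=k-1}(D_S-pn')^2 .
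\]
In model (G), put $\Delta=0$. Our first lemma is deterministic.

\begin{lemma}\label{lem:gamma}
We have $\|b_S\|^2\le C/d$, $\tr\Gamma\le C$ and $\|\Gamma\|\le C\delta^2(1+\|W\|)$. Moreover,
\begin{equation}\label{eq:avg}
(n-1)\Av\Gamma=a_0P+a_1W-\mathcal R,
\end{equation}
where $a_0=1+O(\delta)$ and $a_1=\gamma+O(\delta)$ are deterministic, $\mathcal R\succeq0$, and $\tr\mathcal R\le Cn\Delta$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\|b_S\|^2\le k/(2\sigma^2)$ and $N\le2d$. Row $j$ of $\sum_{S\in\mathcal S}1_S1_S^\top$ has sum at most $k(A_{uj}+A_{vj})$, and every entry of $A$ is at most $d(k-1)/(n-1)+\sigma\|W\|$. Hence
\[
\|\Gamma\|\le C\big(k/n+\sqrt{k/d}\,\|W\|\big)\le C\sqrt{k/L}\,(1+\|W\|).
\]
On the other hand, let $x\in\mathcal U$ be a unit vector. If $S$ comes from the hyperedge $e$, then $\langle x,1_S\rangle=\langle x,1_e\rangle-x_u$. So
\[
2\sigma^2x^\top\Gamma x\le2x^\top(A+dI)x+2Nx_u^2\le2(d+\sigma\|W\|)+2d,
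\]
which gives $\|\Gamma\|\le C(1+\|W\|)/k$. The third bound follows, as $\min\{\sqrt{k/L},1/k\}\le L^{-1/3}$.

For \eqref{eq:avg}, we start from $\sum_e\sum_{j\in e}1_{e\setminus j}1_{e\setminus j}^\top=(k-1)dI+(k-2)A$. Projecting gives
\begin{equation}\label{eq:shadow}
\sum_e\sum_{j\in e}P1_{e\setminus j}1_{e\setminus j}^\top P=\rho P+(k-2)\sigma W,\qquad\rho=\frac{d(k-1)(n-k+1)}{n-1}.
\end{equation}
In model (G), each term of this sum occurs for $2(n-k)$ ordered pairs $(u,v)$. So \eqref{eq:avg} holds with $\mathcal R=0$, $a_1=\gamma$ and $a_0=(n-k)\rho/(n\sigma^2)=1+O(1/L)$.

In model (H), a $(k-1)$-set $S$ belongs to $\mathcal S$ for $2D_S(n'-D_S)$ ordered pairs. Writing $E_S=P1_S1_S^\top P$, we get
\[
(n-1)\Av\Gamma=\frac1{n\sigma^2}\sum_{|S|=k-1}\Big((pn')^2+(1-2p)n'D_S-(D_S-pn')^2\Big)E_S .
\]
The matrix $\sum_SD_SE_S$ is given by \eqref{eq:shadow}. By symmetry, $\sum_Spn'E_S$ is a multiple of $P$. The two matrices have the same trace, because $\sum_Spn'=nd=\sum_SD_S$. As $\tr W=0$, we conclude that $\sum_Spn'E_S=\rho P$. So \eqref{eq:avg} holds with
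\[
a_0=\frac{n'(1-p)\rho}{n\sigma^2}=1+O(1/L),\qquad a_1=\frac{n'}{n-k}(1-2p)\gamma,\qquad\mathcal R=\frac1{n\sigma^2}\sum_S(D_S-pn')^2E_S .
\]
Finally, $\tr E_S\le k$ and $(p\gamma)^2\le Cpk/d=Ck/\binom{n-1}{k-1}\le C/n$.
\end{proof}

The resampling gives a first bound on $\|W\|$.

\begin{lemma}\label{lem:apriori}
For every integer $r\ge1$, we have $\E\tr W^{2r}\le n(Cr)^{2r}$. Consequently $\|W\|\le\log^2n$ with overwhelming probability, and $\|\Gamma\|\prec\delta^2$.
\end{lemma}

\begin{proof}
Let $F=W^{2r-1}$. Then $w^\top Fw=\frac12(F_{uu}+F_{vv})-F_{uv}$. Since $W$ has zero diagonal and zero row sums, $\Av(a\,w^\top Fw)=\tr(WF)/(n(n-1))$. By \eqref{eq:block},
\begin{equation}\label{eq:trace}
\Av\,y^\top W^{2r-1}w=\Big(\frac1{n-1}-\frac1{n(n-1)}\Big)\tr W^{2r}=\frac1n\tr W^{2r}.
\end{equation}
Fix $(u,v)$ and condition on $\mathcal F$. We may assume $N>0$, since otherwise $y=0$. Choose $S,T\in\mathcal S$ independently and uniformly, and exchange their signs. This gives an exchangeable pair $(W,W')$ with
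\[
\Xi:=W'-W=\xi w^\top+w\xi^\top,\qquad\xi=-(\omega_S-\omega_T)(b_S-b_T).
\]
Averaging over $S$ and $T$ only, we have $\E_{S,T}\,\xi=-2y/N$ and $\E_{S,T}\,\xi\xi^\top\preceq8\Gamma/N$. For real $s$ and $t$, convexity of $x^{2r-2}$ gives
\[
(s-t)(s^{2r-1}-t^{2r-1})\le\tfrac{2r-1}{2}(s-t)^2(s^{2r-2}+t^{2r-2}).
\]
We apply this to each pair of eigenvalues of $W'$ and $W$, weighted by the squared inner product of the eigenvectors. With exchangeability, this gives
\[
\E[y^\top W^{2r-1}w\mid\mathcal F]=\frac N8\,\E\big[\tr\Xi\,(W'^{\,2r-1}-W^{2r-1})\mid\mathcal F\big]\le\frac{(2r-1)N}{8}\,\E\big[\tr\Xi^2W^{2r-2}\mid\mathcal F\big].
\]
Since $\Xi^2=\xi\xi^\top+\|\xi\|^2ww^\top$, we obtain
\[
\E\,y^\top W^{2r-1}w\le(2r-1)\,\E\big[\tr(\Gamma W^{2r-2})+(\tr\Gamma)\,w^\top W^{2r-2}w\big].
\]
Average over $(u,v)$ and use \eqref{eq:trace} and Lemma \ref{lem:gamma}. The result is
\[
\E\tr W^{2r}\le Cr\,\E\tr\big(W^{2r-2}+|W|^{2r-1}\big).
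\]
Define $\Lambda\ge0$ by $(n-1)\Lambda^{2r}=\E\tr W^{2r}$. H\"older's inequality gives $\Lambda^2\le Cr(1+\Lambda)$, so $\Lambda\le Cr$. The bound on $\|W\|$ follows from Markov's inequality with $r=\lfloor c\log^2n\rfloor$, and the bound on $\|\Gamma\|$ from Lemma \ref{lem:gamma}.
\end{proof}

Next we show that the remainder in \eqref{eq:avg} is small.

\begin{lemma}\label{lem:codeg}
We have $\Delta\prec n^{-1/5}$. Hence $\tr\mathcal R\prec n\delta$.
\end{lemma}

\begin{proof}
Only model (H) needs an argument. Suppose first that $d\le k\sqrt n$. Let $x=P1_S$, so that $\|x\|^2\le k-1$. Each hyperedge $e\supset S$ has $\langle x,1_e\rangle=(k-1)(1-k/n)\ge(k-1)/2$. Therefore
\[
\tfrac14(k-1)^2D_S\le x^\top(A+dI)x\le(k-1)(d+\sigma\|W\|).
\]
By Lemma \ref{lem:apriori}, $\max_SD_S\prec d/k\le\sqrt n$. Since $pn'$ is the mean of the $D_S$ and their sum is $nd$, we get $\Delta\le\max_SD_S/n\prec n^{-1/2}$.

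Now let $d>k\sqrt n$. Let $H^*$ be a uniformly random family of $m$ distinct $k$-sets, with no constraint on the degrees. In $H^*$, each $D_S$ is hypergeometric with mean $pn'$ and variance at most $pn'$. So $\E\Delta(H^*)\le1/n$. Replacing one hyperedge changes $\Delta$ by at most $4/m$. Azuma's inequality for sampling without replacement gives
\begin{equation}\label{eq:azuma}
\Prob\big(\Delta(H^*)>2n^{-1/5}\big)\le\exp(-cn^{-2/5}m).
\end{equation}

We claim that the regular degree sequence is a most likely one for $H^*$. Fix $u,v$ and condition on $\mathcal F$. This fixes $\deg u+\deg v$ and all other degrees. Exactly $\binom N{(N+j)/2}$ choices of signs give $\deg u-\deg v=j$. For $j\ge2$, this number does not decrease when $j$ is replaced by $j-2$. So moving one unit from a degree to another that is smaller by at least two never decreases the probability of a degree sequence. Repeating such moves proves the claim.

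There are at most $\binom{nd+n}{n}\le(e(d+1))^n$ degree sequences. So conditioning $H^*$ to be regular multiplies the bound \eqref{eq:azuma} by at most $(e(d+1))^n$. Put $t=d/k>\sqrt n$. Then $n^{-2/5}m\ge nt^{1/5}$ and $d\le t^3$. Hence $\Prob(\Delta>2n^{-1/5})\le\exp(Cn\log t-cnt^{1/5})\le e^{-n}$.
\end{proof}

The last lemma of this section says that $y$ concentrates like a sum of independent vectors.

\begin{lemma}\label{lem:conc}
Let $x$ be a complex vector and $F=F^\top$ a complex matrix, both $\mathcal F$-measurable. Then
\[
|x^\top y|\prec\delta\|x\|,\qquad|y^\top Fy-\tr\Gamma F|\prec\delta\|F\| .
\]
\end{lemma}

\begin{proof}
We may assume that $x$ and $F$ are real and $N\ge2$. Given $\mathcal F$, generate $\omega$ as follows. List $\mathcal S$ in a uniformly random order $S_1,T_1,\dots,S_{N/2},T_{N/2}$. Give the $S_i$ independent uniform signs, and give $T_i$ the sign opposite to that of $S_i$. Then $y=\sum_i\omega_{S_i}(b_{S_i}-b_{T_i})$. Given the order, $y$ has covariance $\Gamma'\preceq2\Gamma$. The inequalities of Hoeffding and Hanson--Wright \cite{RV}, with Lemmas \ref{lem:gamma} and \ref{lem:apriori}, give $|x^\top y|\prec\|\Gamma\|^{1/2}\|x\|\prec\delta\|x\|$ and
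\[
|y^\top Fy-\tr\Gamma'F|\prec(\tr F\Gamma'F\Gamma')^{1/2}\le2\|F\|(\|\Gamma\|\tr\Gamma)^{1/2}\prec\delta\|F\| .
\]
It remains to bound $\tr\Gamma F-\tr\Gamma'F=2\sum_ib_{S_i}^\top Fb_{T_i}$. A transposition of the order changes this sum by at most $C\|F\|/d$, and $N\le2d$. By Azuma's inequality, the sum is within $O_\prec(\|F\|/\sqrt d)$ of its conditional mean. With $b=\sum_Sb_S$, that mean is $(b^\top Fb-\tr\Gamma F)/(N-1)$. Its modulus is at most $4\|\Gamma\|\|F\|$, since both $\|b\|^2$ and $\tr\Gamma$ are at most $N\|\Gamma\|$.
\end{proof}

\section{Spectral distributions}\label{sec:esd}

Let $\mu_w$ be the spectral measure of $W$ at $w$, and let $\nu_w$ be that of $B$ at $y$. That is,
\[
\int f\,d\mu_w=w^\top f(W)w,\qquad\int f\,d\nu_w=y^\top f(B)y .
\]
Then $\mu=\Av\mu_w$ is the empirical spectral distribution of $W$ on $\one^\perp$. We compare these measures with a semicircle law and a Marchenko--Pastur law on $[\gamma-2,\gamma+2]$, namely
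\[
\nu_*(dx)=\frac{\sqrt{4-(x-\gamma)^2}}{2\pi}\,dx,\qquad\mu_*(dx)=\frac{\nu_*(dx)}{1+\gamma x}.
\]
Both are probability measures for $|\gamma|\le1$. Their transforms $s(z)=\int\frac{\nu_*(dx)}{z-x}$ and $g_*(z)=\int\frac{\mu_*(dx)}{z-x}$ satisfy
\begin{equation}\label{eq:transforms}
s^2-(z-\gamma)s+1=0,\qquad|s|\le1,\qquad g_*=\frac{s+\gamma}{1+\gamma z}=\frac1{z-s}=\frac{s}{1+\gamma s}.
\end{equation}

\begin{theorem}\label{thm:esd}
Let $\eta=\delta^{1/6}$. Uniformly in $(u,v)$ and in $1$-Lipschitz functions $\phi$ with $|\phi|\le1$,
\[
\Big|\int\phi\,d(\mu_w-\mu_*)\Big|+\Big|\int\phi\,d(\nu_w-\nu_*)\Big|\prec\eta .
\]
\end{theorem}

Let $K=\log^2n$ and $\mathcal D=\{z:|\operatorname{Re}z|\le2K,\ \eta\le\operatorname{Im}z\le K\}$. For $z\in\mathcal D$, put $G=(z-W)^{-1}$ on $\one^\perp$ and $G'=(z-B)^{-1}$ on $\mathcal U$. Write $G_{ww}=w^\top Gw$ and $g=\Av G_{ww}=\frac1{n-1}\tr G$. By \eqref{eq:block} and the Schur complement formula,
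\begin{equation}\label{eq:schur}
G_{ww}=\frac1{z-a-y^\top G'y},\qquad G=G'+G_{ww}(w+G'y)(w+G'y)^\top .
\end{equation}
The quantities estimated below have Lipschitz constants in $z$ that are polynomially bounded with overwhelming probability. By a union bound over a fine net, the estimates hold simultaneously for all $z\in\mathcal D$ and all $(u,v)$.

\begin{lemma}\label{lem:entries}
We have $|a|\prec\delta$ and $|G_{ww}-g|\prec\delta\eta^{-2}$.
\end{lemma}

\begin{proof}
Let $x\perp w$ be a deterministic unit vector. By \eqref{eq:block}, \eqref{eq:schur} and Lemma \ref{lem:conc},
\[
|x^\top Ww|=|x^\top y|\prec\delta,\qquad|x^\top Gw|=|G_{ww}|\,|x^\top G'y|\prec\delta\eta^{-2}.
\]
The choice $x=1_j$ with $j\ne u,v$ shows that any two off-diagonal entries in row $j$ of $G$ differ by $O_\prec(\delta\eta^{-2})$. Their sum is $-G_{jj}=O(\eta^{-1})$, so each of them is $O_\prec(\delta\eta^{-2})$. The same argument for $W$ gives $|a|=|W_{uv}|\prec\delta$. The choice $x=(1_u+1_v)/\sqrt2$ gives $|G_{uu}-G_{vv}|\prec\delta\eta^{-2}$. So the numbers $G_{ww}=\frac12(G_{uu}+G_{vv})-G_{uv}$ are within $O_\prec(\delta\eta^{-2})$ of each other, and hence of their average.
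\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esd}]
The matrix $G-G'$ has rank one and norm at most $2/\eta$, and $\|\Gamma\|\prec\delta^2$. So Lemma \ref{lem:conc} gives $y^\top G'y=\tr\Gamma G+O_\prec(\delta/\eta)$. Inserting this and Lemma \ref{lem:entries} in \eqref{eq:schur}, we find
\[
1=g\,(z-\tr\Gamma G)+O_\prec(\delta\eta^{-3}).
\]
By \eqref{eq:avg} and Lemma \ref{lem:codeg}, $\Av\tr\Gamma G=g+\gamma(zg-1)+O_\prec(\delta/\eta)$. Since $\delta=\eta^6$, averaging gives
\[
(1+\gamma z)g^2-(z+\gamma)g+1=O_\prec(\eta^3).
\]
By \eqref{eq:transforms}, the left side vanishes when $g$ is replaced by $g_*$. Put $\varrho=z-\gamma-2s$. Then $\varrho^2=(z-\gamma)^2-4$, so $|\varrho|\ge\operatorname{Im}z$. Subtracting the two equations gives
\begin{equation}\label{eq:stab}
(g-g_*)\big((1+\gamma z)(g-g_*)-\varrho\big)=O_\prec(\eta^3).
\end{equation}
If $|(1+\gamma z)(g-g_*)|=|\varrho|/2$ at some point of $\mathcal D$, then the left side of \eqref{eq:stab} has modulus at least $\eta^2/(16K)$ there. With overwhelming probability this happens nowhere. For $\operatorname{Im}z=K$ we have $|(1+\gamma z)(g-g_*)|\le8<|\varrho|/2$. By continuity the strict inequality holds on all of $\mathcal D$, and \eqref{eq:stab} gives $|g-g_*|\prec\eta^2$.

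Since $|1/g_*|=|z-s|\le4K$, Lemma \ref{lem:entries} and \eqref{eq:schur} now yield
\begin{equation}\label{eq:cauchy}
G_{ww}=g_*+O_\prec(\eta^2),\qquad y^\top G'y=z-a-1/G_{ww}=s+O_\prec(\eta^2).
\end{equation}
These are the transforms of $\mu_w$ and $\nu_w$. By Lemma \ref{lem:apriori}, with overwhelming probability all four measures are supported in $[-K,K]$, and $\nu_w$ has mass $\|y\|^2\le K^2$. We may therefore cut off $\phi$ so that it is supported in $[-2K,2K]$. Convolving $\phi$ with the Cauchy kernel of width $\eta$ changes it by $O(\eta\log(1/\eta))$ uniformly. The integral of the convolved function against $\mu_w-\mu_*$ equals
\[
-\frac1\pi\int\phi(x)\operatorname{Im}(G_{ww}-g_*)(x+i\eta)\,dx,
\]
which is $O_\prec(\eta^2)$ by \eqref{eq:cauchy}. The same argument applies to $\nu_w-\nu_*$.
\end{proof}

\section{Hypergraphs of large degree}\label{sec:large}

Theorem \ref{thm:esd} cannot detect a single outlier. To exclude outliers, we prove two inequalities between the tails of $\mu_w$ and $\nu_w$ whose errors are proportional to the tails themselves.

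Replacing $(W,B,y,a,\gamma,a_1)$ by their negatives reflects all the measures. It preserves \eqref{eq:avg}, \eqref{eq:transforms}, Theorem \ref{thm:esd}, the conditional law of $y$, and the bounds on $\|W\|$, $\|\Gamma\|$ and $|a|$. These are the only inputs used below. It therefore suffices to treat the upper edge, provided that we allow $-1\le\gamma\le1$.

Fix an integer $r\ge2$, and put
\[
\epsilon=\eta^{1/4}=L^{-1/144},\qquad z_0=\gamma+2+2\epsilon\in[1,4],\qquad h(x)=(x-z_0)_+^r,\qquad f=h^2 .
\]
Let $s_0=s(z_0)\in(0,1)$ and $g_0=g_*(z_0)=s_0/(1+\gamma s_0)$. Define the nonnegative random variables
\[
I_0=\int f\,d\mu_w,\qquad I_1=\int xf(x)\,\mu_w(dx),\qquad Y=\int f\,d\nu_w,\qquad\Theta=I_0+Y+\epsilon^{2r}.
\]
Both $\epsilon f'$ and $\epsilon^2h'^{\,2}$ are at most $C_r(f+\epsilon^{2r})$, and $\nu_w$ has mass $\|y\|^2=1+O_\prec(\eta)$ by Theorem \ref{thm:esd}. Thus
\begin{equation}\label{eq:deriv}
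\int f'\,d(\mu_w+\nu_w)\prec\epsilon^{-1}\Theta,\qquad\int h'^{\,2}\,d(\mu_w+\nu_w)\prec\epsilon^{-2}\Theta .
\end{equation}

For a $C^1$ function $F$, let $F[x,x']=(F(x)-F(x'))/(x-x')$, with $F[x,x]=F'(x)$. Let $\varphi\in\one^\perp$ and $\psi\in\mathcal U$ be eigenvectors of $W$ and $B$, with eigenvalues $x$ and $x'$. Since $W\psi=x'\psi+\langle y,\psi\rangle w$, we have $(x-x')\langle\varphi,\psi\rangle=\langle\varphi,w\rangle\langle y,\psi\rangle$. Hence
\begin{equation}\label{eq:dd}
\langle\varphi,(F(W)-F(B))\psi\rangle=F[x,x']\,\langle\varphi,w\rangle\langle y,\psi\rangle .
\end{equation}

\begin{lemma}\label{lem:first}
We have $I_1\le s_0I_0+g_0Y+O_\prec(\epsilon^2)\,\Theta$.
\end{lemma}

\begin{proof}
Expand $w$ and $y$ in the two eigenbases. By \eqref{eq:block}, \eqref{eq:dd} and $w^\top f(B)y=0$,
\[
I_1-aI_0=w^\top f(W)y=\iint f[x,x']\,\mu_w(dx)\,\nu_w(dx').
\]
Let $\phi(x)=1/\max\{z_0-x,\epsilon\}$. We claim that
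\[
f[x,x']\le f(x)\phi(x')+f(x')\phi(x)+\big(f'(x)+f'(x')\big)1_{\{x,x'>z_0-\epsilon\}} .
\]
Indeed, if $x'\le z_0-\epsilon$, then $f[x,x']$ vanishes for $x\le z_0$ and equals $f(x)/(x-x')\le f(x)\phi(x')$ for $x>z_0$. The case $x\le z_0-\epsilon$ is symmetric, and the remaining case follows from convexity.

The function $\phi$ is bounded by $\epsilon^{-1}$, is $\epsilon^{-2}$-Lipschitz, and equals $1/(z_0-x)$ on $[\gamma-2,\gamma+2]$. By Theorem \ref{thm:esd},
\[
\int\phi\,d\nu_w=s_0+O_\prec(\epsilon^2),\qquad\int\phi\,d\mu_w=g_0+O_\prec(\epsilon^2).
\]
The same theorem shows that $\mu_w$ and $\nu_w$ give mass $O_\prec(\eta/\epsilon)=O_\prec(\epsilon^3)$ to $(z_0-\epsilon,\infty)$. Integrate the claimed inequality, and use \eqref{eq:deriv} and $|a|\prec\delta$.
\end{proof}

The variable $Y$ need not be concentrated, but we only need its conditional mean.

\begin{lemma}\label{lem:second}
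We have $\Av\E[Y\mid\mathcal F]\le\Av(I_0+\gamma I_1)+O_\prec(\epsilon^2)\Av\Theta$.
\end{lemma}

\begin{proof}
From $1+O_\prec(\eta)=\|y\|^2\le N\|\Gamma\|$ we get $1/N\prec\delta^2$. For distinct $S,T\in\mathcal S$ we have $\E[\omega_S\omega_T\mid\mathcal F]=-1/(N-1)$. So $\E[yy^\top\mid\mathcal F]\preceq\frac N{N-1}\Gamma$, and
\[
\E[Y\mid\mathcal F]\le\frac N{N-1}\tr\Gamma f(B)=\frac N{N-1}\,\|h(B)\Gamma^{1/2}\|_{\mathrm{HS}}^2 .
\]
Let $T$ be the restriction of $h(W)-h(B)$ to $\mathcal U$. By \eqref{eq:dd}, convexity of $h$ and \eqref{eq:deriv},
\[
\|T\|_{\mathrm{HS}}^2=\iint h[x,x']^2\,\mu_w(dx)\,\nu_w(dx')\le\iint\big(h'(x)^2+h'(x')^2\big)\,\mu_w(dx)\,\nu_w(dx')\prec\epsilon^{-2}\Theta .
\]
The range of $\Gamma$ lies in $\mathcal U$. Therefore
\[
\|h(B)\Gamma^{1/2}\|_{\mathrm{HS}}^2\le(1+\delta)\|h(W)\Gamma^{1/2}\|_{\mathrm{HS}}^2+(1+\delta^{-1})\|\Gamma\|\,\|T\|_{\mathrm{HS}}^2 ,
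\]
and so, with overwhelming probability,
\[
\E[Y\mid\mathcal F]\le(1+2\delta)\tr\Gamma f(W)+O_\prec(\delta\epsilon^{-2})\,\Theta .
\]
Since $f(W)$ and $\mathcal R$ are positive semidefinite, \eqref{eq:avg} gives $\Av\tr\Gamma f(W)\le\Av(a_0I_0+a_1I_1)$. To finish, recall that $a_0=1+O(\delta)$, $a_1=\gamma+O(\delta)$, $I_1\le\|W\|I_0\prec I_0$ and $\delta=\epsilon^{24}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Write $\bar I_0=\E\Av I_0$, and define $\bar I_1$, $\bar Y$ and $\bar\Theta$ in the same way. With overwhelming probability, the factors $O_\prec(\epsilon^2)$ in Lemmas \ref{lem:first} and \ref{lem:second} are at most $\epsilon^{3/2}$ for all $(u,v)$. The variables $I_0$, $I_1$ and $Y$ are bounded by $(1+\|W\|)^{2r+2}$. By Lemma \ref{lem:apriori}, they and $\E[Y\mid\mathcal F]$ have second moments at most $C_rn$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $\epsilon^{2r+2}\le\epsilon^{3/2}\bar\Theta$ when we take expectations. Thus
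\begin{equation}\label{eq:system}
\bar I_1\le s_0\bar I_0+g_0\bar Y+2\epsilon^{3/2}\bar\Theta,\qquad\bar Y\le\bar I_0+\gamma\bar I_1+2\epsilon^{3/2}\bar\Theta .
\end{equation}
Multiply the first inequality by $1+\gamma s_0\in(0,2)$, multiply the second by $s_0$, and add. The terms $s_0\bar Y$ and $\gamma s_0\bar I_1$ cancel. Since $2t+\gamma t^2$ is increasing on $[0,1]$, we obtain
\[
\bar I_1\le(2s_0+\gamma s_0^2)\bar I_0+6\epsilon^{3/2}\bar\Theta\le(2+\gamma)\bar I_0+6\epsilon^{3/2}\bar\Theta .
\]
On the other hand, $f$ vanishes below $z_0$, so $\bar I_1\ge z_0\bar I_0\ge\bar I_0$. Hence
\[
\frac\epsilon2\,\bar I_1\le\Big(1-\frac{2+\gamma}{z_0}\Big)\bar I_1\le6\epsilon^{3/2}\bar\Theta .
\]
The second inequality in \eqref{eq:system} gives $\bar\Theta\le C(\bar I_1+\epsilon^{2r})$. As $\epsilon\to0$, we conclude that $\bar I_0\le\bar I_1\le\epsilon^{2r}$. In other words, $\E\tr f(W)\le n\epsilon^{2r}$. For every fixed $\kappa>0$, Markov's inequality gives
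\[
\Prob\big(\lambda_{\max}(W)\ge z_0+n^\kappa\epsilon\big)\le n^{1-2r\kappa}.
\]
Since $r$ is arbitrary, $(\lambda_{\max}(W)-\gamma-2)_+\prec\epsilon$.

For the opposite bound, let $\phi$ increase linearly from $0$ at $\gamma+2-\epsilon$ to $1$ at $\gamma+2$, and be constant on either side. We have $\mu_*\ge\nu_*/4$, so $\int\phi\,d\mu_*\ge c\epsilon^{3/2}$. By Theorem \ref{thm:esd}, $\int\phi\,d\mu\ge c\epsilon^{3/2}-O_\prec(\epsilon^3)$. This is positive with overwhelming probability, and then $\lambda_{\max}(W)>\gamma+2-\epsilon$.

We have shown that $|\lambda_{\max}(W)-\gamma-2|\prec\epsilon$. The reflected statement is $|\lambda_{\min}(W)-\gamma+2|\prec\epsilon$. The eigenvalues of $W$ are $\gamma+(\lambda_i-\theta)/\sigma$ for $i\ge2$, and $\epsilon=\min\{d,n\}^{-1/144}$, so the theorem follows.
\end{proof}

\end{document}
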